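\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\op}{\mathrm{op}}
\newcommand{\lop}{\lambda^{\mathrm{op}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\LB}{\mathsf{L}_B}
\newcommand{\RB}{\mathsf{R}_B}
\newcommand{\LC}{\mathsf{L}_C}
\newcommand{\RC}{\mathsf{R}_C}

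\begin{document}

\title{A sharp form of It\^{o}'s theorem for skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a skew brace $A$ be the product of two trivial sub-skew braces $B$ and $C$. Generalizing It\^{o}'s theorem, Tsang proved that $A$ is meta-trivial under four hypotheses, namely that each of $B$ and $C$ is a left ideal and a right ideal in the opposite skew brace. Using only the two hypotheses on $B$, we prove the exact formula $A''=B*(B*[C,C])$. It follows that one of the four hypotheses is redundant, and that under all four the derived ideal is even abelian. We then determine the optimal bound on the derived length of $A$ for each of the sixteen subsets of the four hypotheses. It is always $2$, $3$, or $\infty$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{skew brace} $(A,\cdot,\circ)$, as defined in \cite{GV}, consists of two group structures on a set $A$ that are linked by
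\[ a\circ (bc) = (a\circ b)\,a^{-1}\,(a\circ c)\quad\mbox{for all }a,b,c\in A.\]
Here $a^{-1}$ is the inverse of $a$ for $\cdot$. Its inverse for $\circ$ will be written $\overline{a}$, and the common identity element will be written $1$. Put
\[ a*b = a^{-1}(a\circ b)b^{-1},\]
and for $X,Y\subseteq A$, let $X*Y$ denote the subgroup of $(A,\cdot)$ generated by $\{x*y:x\in X,\,y\in Y\}$. One calls $A$ \emph{trivial} if $a\circ b=ab$ identically, \emph{almost trivial} if $a\circ b=ba$ identically, and \emph{abelian} if both hold. Interchanging the two sides of $\cdot$ while keeping $\circ$ produces the \emph{opposite} skew brace $A^{\op}$ of \cite{KT}.

A \emph{sub-skew brace} is a subset which is a subgroup for both operations. A subgroup $I$ of $(A,\cdot)$ satisfying $A*I\subseteq I$ is called a \emph{left ideal}, and one satisfying $I*A\subseteq I$ a \emph{right ideal}. An \emph{ideal} is a left ideal which is normal for both operations. The \emph{derived ideal} $A'=A*A$ is the least ideal with trivial quotient. Iterating, we obtain the series
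\[ A\supseteq A'\supseteq A''=A'*A'\supseteq A'''=A''*A''\supseteq\cdots,\]
and the number of steps that it takes to reach $1$, possibly $\infty$, is the \emph{derived length} of $A$. Skew braces with $A''=1$ are called \emph{meta-trivial}. Commutator subgroups $[X,Y]$ and centers $Z(X)$ are taken with respect to $\cdot$ unless we say otherwise.

A theorem of It\^{o} \cite{Ito} asserts that a product of two abelian groups is metabelian. In an almost trivial skew brace, the operation $*$ is a group commutator, and the trivial sub-skew braces are the abelian subgroups. One is thus led to ask when a product of two trivial sub-skew braces is meta-trivial. Jespers, Kubat, Van Antwerpen, and Vendramin \cite{JKVV} showed that this fails in general, but holds if both factors are left ideals and normal in $(A,\cdot)$. For groups, their hypothesis amounts to normality of the factors. Tsang found hypotheses that are vacuous for almost trivial skew braces, so that her result contains It\^{o}'s theorem.

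\begin{thm}[{\cite[Theorem 1.5]{Tsang}}]\label{thm:tsang}
Suppose that $A=B\cdot C$ or $A=B\circ C$, where $B$ and $C$ are trivial sub-skew braces, and that the following four conditions hold.
\begin{align*}
\LB&:\ B\mbox{ is a left ideal in }A^{\op}, & \LC&:\ C\mbox{ is a left ideal in }A^{\op},\\
\RB&:\ B\mbox{ is a right ideal in }A^{\op}, & \RC&:\ C\mbox{ is a right ideal in }A^{\op}.
\end{align*}
Then $A$ is meta-trivial.
\end{thm}

She also showed that $\LB$ and $\RC$ alone do not suffice. Later, Ballester-Bolinches, Esteban-Romero, and P\'erez-Altarriba \cite[Theorem A]{BEP} treated the case when $B$ and $C$ are both abelian. They proved that if $B$ is a left and right ideal in $A$, then the commutator ideal $A'[A,A]$ is abelian. Since abelian sub-skew braces and the commutator ideal are the same for $A$ and $A^{\op}$, their hypothesis may equally be read as $\LB$ and $\RB$.

Our main result computes $A''$ exactly from the two conditions $\LB$ and $\RB$, with neither factor assumed to be abelian.

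\begin{thm}\label{thm:main}
Let $B$ and $C$ be sub-skew braces of a skew brace $A$ with $A=B\cdot C$ or $A=B\circ C$, and assume that:
\begin{enumerate}[$(1)$]
\item both $B$ and $C$ are trivial,
\item $B$ is a left ideal and a right ideal in $A^{\op}$.
\end{enumerate}
Then we have
\[ A''=[B*C,\,B*C]=B*(B*[C,C])\subseteq Z(B).\]
In particular $A'''=1$, and $A$ is meta-trivial if and only if $B*(B*[C,C])=1$.
\end{thm}

This improves Theorem \ref{thm:tsang} both in its hypotheses and in its conclusion, as parts (b) and (c) below show. Part (d) extends \cite[Theorem A]{BEP}.

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}[$(a)$]
\item If $[C,C]$ normalizes $B$ in $(A,\cdot)$, then $A$ is meta-trivial.
\item If $C$ is a right ideal in $A^{\op}$, then $A$ is meta-trivial.
\item If $C$ is a left ideal and a right ideal in $A^{\op}$, then $A'$ is abelian.
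\item If $C$ is abelian, then $A'[A,A]$ is a trivial skew brace, and it is abelian when $B$ is also abelian.
\end{enumerate}
\end{cor}

Next, we drop both of the left ideal conditions.

\begin{thm}\label{thm:right}
Let $B$ and $C$ be sub-skew braces of a skew brace $A$ with $A=B\circ C$, and assume that:
\begin{enumerate}[$(1)$]
\item both $B$ and $C$ are trivial,
\item both $B$ and $C$ are right ideals in $A^{\op}$.
\end{enumerate}
Then $A'''=1$.
\end{thm}

Finally, we show that these bounds are optimal, and that no other selection from the four conditions gives any bound. For $\Sigma\subseteq\{\LB,\RB,\LC,\RC\}$, let $d(\Sigma)$ be the supremum of the derived lengths of all skew braces $A=B\cdot C=B\circ C$ in which $B$ and $C$ are trivial sub-skew braces satisfying $\Sigma$.

\begin{thm}\label{thm:table}
We have
\[ d(\Sigma)=\begin{cases}
2&\mbox{if $\Sigma$ contains $\{\LB,\RB,\RC\}$ or $\{\RB,\LC,\RC\}$},\\
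\infty&\mbox{if $\Sigma$ is contained in $\{\LB,\LC\}$, $\{\LB,\RC\}$, or $\{\RB,\LC\}$},\\
3&\mbox{otherwise}.
\end{cases}\]
In every case, the value is attained by a finite skew brace with $B\cap C=1$.
\end{thm}

\begin{remark}\label{rem:product}
The factorizations $A=B\cdot C$ and $A=B\circ C$ are equivalent when $A$ is finite, and both hold in Theorems \ref{thm:main} and \ref{thm:right} (Lemma \ref{lem:product}). For infinite $A$, however, Theorem \ref{thm:right} becomes false if one assumes only $A=B\cdot C$. See Section \ref{sec:infinite}.
\end{remark}

Our proofs do not use Theorem \ref{thm:tsang}. Following \cite{BEP}, we work in the semidirect product of the two groups of $A$, where the three subgroups lemma is available. In \cite{BEP} this group is a product of two abelian subgroups, so It\^{o}'s theorem applies to it. In our setting it need not even be soluble, and we rely instead on Proposition \ref{prop:PQ}(b) and Lemma \ref{lem:theta}. The examples needed for Theorem \ref{thm:table} are built in Sections \ref{sec:construct} and \ref{sec:examples}.

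\section{Background on skew braces}

Throughout this section, $A$ is an arbitrary skew brace. The formulas
\[ \lambda_a(z)=a^{-1}(a\circ z)\quad\mbox{and}\quad \lop_a(z)=(a\circ z)a^{-1}=a\lambda_a(z)a^{-1}\]
define homomorphisms $\lambda,\lop:(A,\circ)\to\Aut(A,\cdot)$; see \cite{GV,KT}. Form the group
\[ G=(A,\cdot)\rtimes_\lambda(A,\circ).\]
We regard $(A,\cdot)$ as a normal subgroup $A$ of $G$, write $h_a$ for the copy of $a$ in the second factor, and put $d_a=ah_a$. Both $a\mapsto h_a$ and $a\mapsto d_a$ are homomorphisms from $(A,\circ)$ to $G$. With the convention $[g,k]=gkg^{-1}k^{-1}$, we have
\[ h_azh_a^{-1}=\lambda_a(z),\qquad d_azd_a^{-1}=\lop_a(z),\qquad a*z=[h_a,z]\]
for all $a,z\in A$. In particular, for all $a,y,z\in A$,
\begin{equation}\label{eq:star}
a*(yz)=(a*y)\,y\,(a*z)\,y^{-1},\qquad \lambda_a(y*z)=(a\circ y\circ\overline{a})*\lambda_a(z).
\end{equation}

A sub-skew brace $X$ gives rise to the subgroups
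\[ H_X=\{h_x:x\in X\}\quad\mbox{and}\quad D_X=\{d_x:x\in X\}\]
of $G$, and we have $G=AH_A=AD_A$. This is the triply factorized group of $A$, a construction that goes back to Sysak's work on radical rings; see \cite{SV,BEP}. For a subgroup $Y$ of $A$ we have $X*Y=[H_X,Y]$, and the definitions translate as follows:
\begin{align*}
X\mbox{ is trivial}&\iff [H_X,X]=1,\\
X\mbox{ is a left ideal in }A^{\op}&\iff D_A\mbox{ normalizes }X,\\
X\mbox{ is a right ideal in }A^{\op}&\iff [D_X,A]\subseteq X.
\end{align*}
If $X$ is trivial, then its subgroups are sub-skew braces, and for $x\in X$ the elements $d_x$ and $x$ act on $X$ in the same way. If a subgroup $I$ of $A$ is normal in $G$, then $a\circ I=aI$ for all $a\in A$, so $I$ is a sub-skew brace.

For subgroups $Y$ and $S$ of a group, we shall often use that $[Y,S]$ is normalized by $Y$ and $S$. We write $Y^S=Y[Y,S]$ for the subgroup generated by the $S$-conjugates of $Y$.

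\begin{lem}\label{lem:three}
Let $X,Y,S$ be subgroups of a group with $[X,Y]=1$, and let $L$ be a normal subgroup. Then
\[ [[X,S],Y]\subseteq L\iff [X,Y^S]\subseteq L.\]
In particular, if $S$ normalizes $Y$, then $[X,S]$ centralizes $Y$.
\end{lem}
\begin{proof}
Since $[[X,Y],S]=1$, the three subgroups lemma shows that $[[X,S],Y]$ lies in $L$ if and only if $[[Y,S],X]$ does.
\end{proof}

The next lemma is taken from \cite[Section 2]{Tsang}.

\begin{lem}\label{lem:product}
Let $B$ and $C$ be sub-skew braces of $A$. Under $\LB$, the equality $A=B\cdot C$ implies $A=B\circ C$. Under $\RB$, the converse implication holds.
\end{lem}
\begin{proof}
For $b\in B$ and $c\in C$, we have $bc=c\circ\lop_{\overline{c}}(b)$, which lies in $C\circ B$ under $\LB$. We also have $b\circ c=\lop_b(c)b$, which lies in $cB$ under $\RB$. The order of the factors in a factorization of a group is immaterial.
\end{proof}

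For finite $A$, both $B\cdot C$ and $B\circ C$ have $|B||C|/|B\cap C|$ elements, so the two factorizations are always equivalent.

\section{Products of two trivial sub-skew braces}

Throughout this section, $A=B\cdot C=B\circ C$ with $B$ and $C$ trivial sub-skew braces. No ideal condition is imposed. Here and in Sections \ref{sec:prelim}--\ref{sec:right}, we put
\[ P=B*C\quad\mbox{and}\quad Q=C*B.\]
Triviality of the factors gives
\begin{equation}\label{eq:cosets}
x*(ab)=x*a\quad\mbox{and}\quad (a\circ c)*y=a*y
\end{equation}
for all $a\in A$, $b,x\in B$, and $c,y\in C$.

Part (a) of the next proposition is known; see \cite[Section 3]{BEP}, and \cite{JKVV,Tsang} for earlier versions. Part (b) adapts the calculation in \cite{Ito}.

\begin{prop}\label{prop:PQ}
The following hold.
\begin{enumerate}[$(a)$]
\item We have $P=[H_B,A]$ and $Q=[H_C,A]$, these subgroups are normal in $G$, and $A'=PQ$.
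\item We have $[P,Q]=1$.
\end{enumerate}
\end{prop}
\begin{proof}[Proof of $(a)$]
By (\ref{eq:cosets}), we have $P=[H_B,A]=[H_A,C]$, so both $A$ and $H_A$ normalize $P$. The same applies to $Q=[H_C,A]=[H_A,B]$. Modulo $PQ$, the group $H_A$ centralizes $B$ and $C$, whence $A'=[H_A,A]=PQ$.
\end{proof}
\begin{proof}[Proof of $(b)$]
For a left coset $\xi$ of $C$ in $(A,\circ)$ and a left coset $\omega$ of $B$ in $(A,\cdot)$, choose $x\in B\cap\xi$ and $y\in C\cap\omega$, and put $f(\xi,\omega)=x*y$. By (\ref{eq:cosets}), this is independent of the choices. For $b\in B$ and $c\in C$, we have
\begin{align*}
b\,f(\xi,\omega)\,b^{-1}&=[h_x,byb^{-1}]=f(\xi,b\omega),\\
h_c\,f(\xi,\omega)\,h_c^{-1}&=[h_{c\circ x\circ\overline{c}},y]=f(c\circ\xi,\omega).
\end{align*}
Thus the actions of $b$ and $h_c$ on $P$ commute, and so $c*b=[h_c,b]$ centralizes $P$.
\end{proof}

The subgroup $P$ is defined by generators in $(A,\cdot)$, whereas $\lambda$ and $\lop$ are homomorphisms on $(A,\circ)$. The following lemma lets us pass from one group to the other.

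\begin{lem}\label{lem:theta}
Let $\theta$ be a homomorphism from $(A,\circ)$ to any group such that
\[ \theta(bc)=\theta(b)\theta(c)\quad\mbox{for all }b\in B\mbox{ and }c\in C.\]
Then for all $x\in B$, $a\in A$, and $p\in P$, we have
\[ \theta(xa)=\theta(x)\theta(a)\quad\mbox{and}\quad\theta(ap)=\theta(a).\]
In particular $P\subseteq\ker\theta$.
\end{lem}
\begin{proof}
Let $x\in B$, $y\in C$, and $a\in A$. Writing $a=bc$ with $b\in B$ and $c\in C$, and using that $B$ and $C$ are trivial, we get
\[ \theta(xay)=\theta(xb)\theta(cy)=\theta(x)\theta(a)\theta(y).\]
Hence $\theta(\lambda_x(a))=\theta(x^{-1})\theta(x\circ a)=\theta(a)$ for every $a\in A$. It follows that
\[ \theta(a(x*y))=\theta(a\lambda_x(y))\theta(y)^{-1}=\theta(\lambda_x^{-1}(a)y)\theta(y)^{-1}=\theta(\lambda_x^{-1}(a))=\theta(a).\]
The elements $p$ such that $\theta(ap)=\theta(a)$ for all $a\in A$ form a subgroup of $(A,\cdot)$, and we have shown that it contains the generators of $P$.
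\end{proof}

\section{Calculations in the normal closure of one factor}\label{sec:prelim}

\begin{assumption}
In this section and the next, $A$, $B$, and $C$ satisfy the hypotheses of Theorem \ref{thm:main}. By Lemma \ref{lem:product}, we then have $A=B\cdot C=B\circ C$.
\end{assumption}

Let $N$ be the core of $B$ in $(A,\cdot)$, and let $W=B^A$ be its normal closure. Both are normal in $G$ by $\LB$. The subgroup $[D_B,A]$ is normal in $A$ and lies in $B$ by $\RB$. Hence $D_B$ acts trivially on $A/N$, and so
\begin{equation}\label{eq:modN}
x*a=x^{-1}\lop_x(a)xa^{-1}\equiv[x^{-1},a]\pmod N
\end{equation}
for all $x\in B$ and $a\in A$. In particular,
\[ PN=[B,A]N\quad\mbox{and}\quad W=BP=B\circ P.\]
Since $Q=[H_A,B]\subseteq W$, we also have $A'\subseteq W$.

\begin{lem}\label{lem:central}
The following hold.
\begin{enumerate}[$(a)$]
\item $[P,N]=1$.
\item $[D_P,B]=1$ and $P\cap B\subseteq Z(B)$.
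\item $[D_P,A]\subseteq N\cap Z(B)$.
\item Both $D_P$ and $H_N$ centralize $W$. In particular, we have $\lambda_p(w)=p^{-1}wp$ for all $p\in P$ and $w\in W$.
\item $[C,W\cap C]\subseteq N$ and $[D_A,W\cap C]\subseteq N$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $H_B$ centralizes $N$, so does $P=[H_B,A]$ by Lemma \ref{lem:three}.

(b) Let $\theta(a)\in\Aut(B)$ be the restriction of $\lop_a$ to $B$. For $b\in B$, the map $\theta(b)$ is conjugation by $b$, and so $\theta(\lop_a(b))=\theta(a)\theta(b)\theta(a)^{-1}$. For $c\in C$, this gives
\[ \theta(bc)=\theta(c\circ\lop_{\overline{c}}(b))=\theta(c)\,\theta(c)^{-1}\theta(b)\theta(c)=\theta(b)\theta(c).\]
Lemma \ref{lem:theta} now yields $P\subseteq\ker\theta$, and both claims follow.

(c) Let $\theta'(a)$ be the automorphism of $A/N$ induced by $\lop_a$. Since $B\subseteq\ker\theta'$, the identity $bc=c\circ\lop_{\overline{c}}(b)$ shows that Lemma \ref{lem:theta} applies to $\theta'$ too. Thus, given $p\in P$ and $a\in A$, we have $\lop_p(a)=na$ for some $n\in N$. Applying Lemma \ref{lem:theta} to $\theta$, we obtain
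\[ \theta(a)=\theta(p\circ a)=\theta(nap)=\theta(n)\theta(a).\]
Therefore $\theta(n)=1$, that is, $n\in Z(B)$.

(d) Both $D_P$ and $H_N$ centralize $B$. Moreover $[D_P,A]\subseteq Z(B)$ by (c), while $[H_N,A]\subseteq P\cap N\subseteq Z(B)$ by (\ref{eq:modN}) and (b). Hence both groups centralize $B^A$ by Lemma \ref{lem:three}.

(e) Let $z\in W\cap C$. Since $z\in B\circ P$, part (c) shows that $d_z$ acts trivially on $A/N$. But $d_z$ acts on $C$ as $z$ does, so $[z,C]\subseteq N$. This means that $D_C$ fixes $z$ modulo $N$, and then so does $D_A=D_BD_C$.
\end{proof}

We next consider the subgroup
\[ U=[D_A,B]N\]
of $B$. It is generated by $N$ and the elements $b^{-1}\lop_c(b)$ with $b\in B$ and $c\in C$. It is normalized by $D_A$, so $U^A$ is normal in $G$.

\begin{lem}\label{lem:U}
The following hold.
\begin{enumerate}[$(a)$]
\item $U=[D_A,W]N$, and so $U$ is normal in $W$.
\item $A'N=PU=QU$.
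\item $[P,P]=[P,U]\subseteq Z(B)$, and $W$ centralizes $[P,P]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Any $w\in W$ has the form $zb$ with $z\in W\cap C$ and $b\in B$. By Lemma \ref{lem:central}(e), we have $w^{-1}\lop_a(w)\equiv b^{-1}\lop_a(b)$ modulo $N$ for all $a\in A$.

(b) Let $b\in B$ and $c\in C$. Modulo $PN=[B,A]N$, the subgroup $B$ is central in $A$, so
\[ c*b=c^{-1}\lop_c(b)cb^{-1}\equiv\lop_c(b)b^{-1}\pmod{PN}.\]
This gives $PQN=PU$. Modulo $Q$, we have $\lambda_c(b)\equiv b$, so
\[ \lop_c(b)b^{-1}\equiv[c,b]\pmod{Q}.\]
This gives $QU=Q[B,C]N$, which equals $QPN$ by (\ref{eq:modN}).

(c) Both $Q$ and $N$ centralize $P$, by Proposition \ref{prop:PQ}(b) and Lemma \ref{lem:central}(a). Using (b), (a), and Lemma \ref{lem:central}(b) in turn, we get
\[ [P,P]=[P,PQN]=[P,QU]=[P,U]\subseteq P\cap U\subseteq Z(B).\]
The centralizer of $[P,P]$ in $A$ is normal and contains $B$, so it contains $W$.
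\end{proof}

The last lemma relates $U$ to the commutator subgroup of $C$. Put
\[ \Gamma=[C,C],\qquad R=B*\Gamma,\qquad T=B^\Gamma.\]

\begin{lem}\label{lem:T}
We have $T=\langle B,R\rangle=BU^A$.
\end{lem}
\begin{proof}
The first equality follows from (\ref{eq:modN}).

In $G/U^A$, the image of $D_A$ centralizes that of $W$ by Lemma \ref{lem:U}(a). By Lemma \ref{lem:three}, so does the image of $[D_A,A]$. Since $\Gamma=[D_C,C]$, we obtain $[B,\Gamma]\subseteq U^A$. Thus $T\subseteq BU^A$.

For the reverse inclusion, let $b\in B$ and $c,y\in C$, and write
\[ y^{-1}by=zx\quad\mbox{with }z\in W\cap C\mbox{ and }x\in B.\]
Put $y_1=cyc^{-1}=\lop_c(y)$, so that $y_1=y\gamma$ for some $\gamma\in\Gamma$. Apply $\lop_c$ to the above equation, and separately conjugate it by $\gamma$. By Lemma \ref{lem:central}(e), the results are
\begin{align*}
y_1^{-1}\lop_c(b)y_1&=\lop_c(z)\lop_c(x)\in zB,\\
y_1^{-1}by_1&=(\gamma^{-1}z\gamma)(\gamma^{-1}x\gamma)\in zT.
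\end{align*}
Hence $y_1^{-1}(b^{-1}\lop_c(b))y_1\in T$. For fixed $c$, the element $y_1$ runs over all of $C$ as $y$ does. Since $A=CB$ and $B\subseteq T$, every $A$-conjugate of $b^{-1}\lop_c(b)$ lies in $T$. This proves $U^A\subseteq T$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

We keep the notation of Section \ref{sec:prelim}, and we put
\[ L=[P,P]\quad\mbox{and}\quad X=B*T.\]
The subgroup $L$ is normal in $G$. By Lemma \ref{lem:U}(c), it lies in $Z(B)$ and is centralized by $W$. For Theorem \ref{thm:main}, it remains to show that $B*R=X=L=A''$.

\vspace{2mm}

\noindent\emph{Step $1$: $B*R=X\subseteq L$.} We have $[H_B,U]=1$ and $[[H_B,A],U]=[P,U]=L$. Lemma \ref{lem:three} gives $[H_B,U^A]\subseteq L$, and so $X\subseteq L$ by Lemma \ref{lem:T}. Since $T\subseteq W$ centralizes $L$, we see from (\ref{eq:star}) that for each $x\in B$, the map $t\mapsto x*t$ is a homomorphism on $T=\langle B,R\rangle$. Its kernel contains $B$, whence $X=B*R$.

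\vspace{2mm}

\noindent\emph{Step $2$: $X=L$.} We first show that $X$ is normal in $G$. Since $T=(T\cap C)B$, it follows from (\ref{eq:cosets}) that
\[ X=[H_B,T\cap C]=[H_A,T\cap C].\]
So $H_A$ normalizes $X$, and $B$ centralizes it by Step 1. To treat $C$, let $c\in C$, $x\in B$, and $z\in T\cap C$. Put $p=x*c\in P$ and $z_1=czc^{-1}$. Note that $z_1\in T\cap C$ by Lemma \ref{lem:central}(e). Expanding both sides of $x*(cz)=x*(z_1c)$ by (\ref{eq:star}) gives
\[ p\cdot c(x*z)c^{-1}=(x*z_1)\cdot z_1pz_1^{-1}.\]
Now $p$ commutes with $x*z_1\in L$, and $p^{-1}z_1p=\lambda_p(z_1)$ by Lemma \ref{lem:central}(d). Therefore
\[ c(x*z)c^{-1}=(x*z_1)(p*z_1)\in X,\]
and $X$ is indeed normal in $G$. Since $[H_B,U^A]\subseteq X$, Lemma \ref{lem:three} now gives $L=[[H_B,A],U]\subseteq X$.

\vspace{2mm}

\noindent\emph{Step $3$: $L=A''$.} Lemma \ref{lem:central}(d) and Proposition \ref{prop:PQ}(b) show that
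\[ [H_P,A']=[P,PQ]=L,\]
so $L\subseteq A''$. By Lemma \ref{lem:U}(b), we have $A'\subseteq UP=U\circ P$, and hence $H_{A'}\subseteq H_UH_P$. As $A'\subseteq W$, the reverse inclusion will follow once we prove that $[H_U,W]\subseteq L$.

We know that $[H_B,B]=1$ and $[H_B,B^\Gamma]=L$. Since $R=[H_B,\Gamma]$, Lemma \ref{lem:three} gives $[R,B]\subseteq L$. Thus $B$ normalizes $RL$, and $T=RLB=RB$. As $R\subseteq P$, we deduce that $P\cap T=R(P\cap B)$. Together with Lemma \ref{lem:central}(b), this yields
\[ [P\cap T,B]\subseteq L.\]
On the other hand, (\ref{eq:modN}) and Lemma \ref{lem:T} show that
\[ [H_U,A]\subseteq P\cap U^A\subseteq P\cap T.\]
Hence $[[H_U,A],B]\subseteq L$. Since $[H_U,B]=1$, a last application of Lemma \ref{lem:three} gives $[H_U,B^A]\subseteq L$, as required.

\vspace{2mm}

Finally, $A''$ lies in the trivial skew brace $B$, so $A'''=1$. Theorem \ref{thm:main} is proved. \qed

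\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Here $T=B$, so $A''=B*T=1$.

(b) For $c\in C$ and $e\in B\cap C$, we have $cec^{-1}=\lop_c(e)\in B$. Since $A=BC$, all conjugates of $B\cap C$ lie in $B$, so $B\cap C\subseteq N$. Conditions $\LB$ and $\RC$ give $[D_C,B]\subseteq B\cap C$. Hence $U=N$, so $T=B$ by Lemma \ref{lem:T}, and (a) applies.

(c) By (b) and Theorem \ref{thm:main}, we have $A''=[P,P]=1$. The hypotheses are now symmetric in $B$ and $C$, so $[Q,Q]=1$ as well. By Proposition \ref{prop:PQ}, the group $A'=PQ$ is commutative.

(d) Here $T=B$, so $U=N$ by Lemma \ref{lem:T}, and $P$ is commutative by (a). We have $A'\subseteq PN$ by Lemma \ref{lem:U}(b), and $[A,A]=[B,A]\subseteq PN$. By Lemma \ref{lem:central}(a) and (d), both $H_P$ and $H_N$ centralize $PN=P\circ N$, which is therefore a trivial skew brace. If $B$ is abelian, then so is $N$, and hence so is $PN$.
\end{proof}

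\section{Proof of Theorem \ref{thm:right}}\label{sec:right}

Let $A$, $B$, and $C$ be as in the theorem. Then $A=B\cdot C$ by Lemma \ref{lem:product}. Put
\[ E=B\cap C,\qquad M_B=[D_B,A],\qquad M_C=[D_C,A],\qquad M=M_BM_C.\]
The subgroups $M_B$ and $M_C$ are normal in $(A,\cdot)$, and they satisfy
\[ [B,B]\subseteq M_B\subseteq B\quad\mbox{and}\quad[C,C]\subseteq M_C\subseteq C.\]
Since $D_A=D_BD_C$, we have $M=[D_A,A]$, which is the derived ideal of $A^{\op}$. So $M$ is an ideal of $A$, and $A/M$ is almost trivial. The set $MC=M\circ C$ is a sub-skew brace, and Dedekind's law gives
\begin{equation}\label{eq:dedekind}
B\cap MC=B\cap M_BC=M_BE.
\end{equation}

\begin{lem}\label{lem:J}
The subgroup $J$ of $(A,\circ)$ generated by $M_B$, $M_C$, and the elements $b\circ c\circ\overline{b}\circ\overline{c}$ with $b\in B$ and $c\in C$ contains $A'$.
\end{lem}
\begin{proof}
Since $J$ contains $[B,B]$ and $[C,C]$, it contains the commutator subgroup of $(A,\circ)$. As $A/M$ is almost trivial, it remains to show that $M\subseteq J$. Write $m\in M$ as $b\circ c$ with $b\in B$ and $c\in C$. Then $b\in M_BE$ by (\ref{eq:dedekind}), and after absorbing an element of $E$ into $c$, we may assume that $b\in M_B$. Now $c\in M\cap C=(M_B\cap C)M_C$. This product is taken inside the trivial skew brace $C$, so $c\in J$.
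\end{proof}

\begin{lem}\label{lem:MB}
We have $A'*P\subseteq M_B$ and $A'*Q\subseteq M_C$.
\end{lem}
\begin{proof}
We prove the first inclusion, the second being symmetric. For a left coset $\xi$ of $MC$ in $(A,\circ)$ and a left coset $\omega$ of $B$ in $(A,\cdot)$, put
\[ S(\xi,\omega)=\{x*y: x\in B\cap\xi,\ y\in C\cap\omega\}.\]
Any two elements $x*y$ and $x_1*y_1$ of this set are congruent modulo $M_B$. Indeed, by (\ref{eq:dedekind}) we have $x_1=(xm)\circ e$ with $m\in M_B$ and $e\in E$. Since $D_B$ acts trivially on $A/M_B$, we get from (\ref{eq:cosets}) that
\[ x_1*y_1=(xm)*y\equiv[(xm)^{-1},y]\equiv[x^{-1},y]\equiv x*y\pmod{M_B}.\]

Let $b\in B$ and $c\in C$. By (\ref{eq:star}), we have
\[ \lambda_c(x*y)=(c\circ x\circ\overline{c})*y\quad\mbox{and}\quad\lambda_b(x*y)=(bxb^{-1})*\lambda_b(y).\]
Here $bxb^{-1}\in x\circ M_B$, and $\lambda_b(y)=b^{-1}\lop_b(y)b\in b^{-1}yB$ by $\RB$. Using (\ref{eq:cosets}), we deduce that
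\[ \lambda_c(S(\xi,\omega))\subseteq S(c\circ\xi,\omega)\quad\mbox{and}\quad\lambda_b(S(\xi,\omega))\subseteq S(\xi,b^{-1}\omega).\]
Thus $B$ and $C$ move different coordinates. Moreover, $M_C$ fixes every $\xi$, and $M_B$ fixes every $\omega$. So each generator of $J$, as well as its inverse, maps every $S(\xi,\omega)$ into itself. As these sets generate $P$, we get $\lambda_a(p)\equiv p$ modulo $M_B$ for all $a\in J$ and $p\in P$. Now apply Lemma \ref{lem:J}.
\end{proof}

Let $P_1$ and $Q_1$ be the normal closures in $(A,\cdot)$ of $A'*P$ and $A'*Q$. Since $H_A$ normalizes $H_{A'}$, $P$, and $Q$, the subgroups $P_1$ and $Q_1$ are normal in $G$. By Lemma \ref{lem:MB} and the equality $A'=PQ$, we have
\[ P_1\subseteq P\cap B,\qquad Q_1\subseteq Q\cap C,\qquad A''\subseteq P_1Q_1=P_1\circ Q_1.\]

Let $\theta(a)$ be the restriction of $\lambda_a$ to $Q_1$, so that $C\subseteq\ker\theta$. Given $b\in B$ and $c\in C$, write $bc=c_1\circ b_1$ with $b_1\in B$ and $c_1\in C$. By $\RC$, we have $bc=\lop_{c_1}(b_1)c_1\in b_1C$, so $b_1\in bE=b\circ E$. Therefore
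\[ \theta(bc)=\theta(b_1)=\theta(b)=\theta(b)\theta(c),\]
and Lemma \ref{lem:theta} gives $P*Q_1=1$. By symmetry $Q*P_1=1$. Since $B$ and $C$ are trivial, we also have $P_1*P_1=Q_1*Q_1=1$. Hence $H_{P_1}$ and $H_{Q_1}$ both centralize $P_1Q_1$. This shows that $P_1Q_1$ is a trivial skew brace, and so $A'''=1$. \qed

\section{A construction from graded Lie algebras}\label{sec:construct}

Our examples of derived length $3$ are most easily checked at the level of Lie algebras. The construction below is an instance of the correspondence between post-Lie rings and skew braces due to Trappeniers \cite{Trap}. We derive the part that we need from the classical Lazard correspondence \cite{Lazard}; see also \cite[Chapters 9 and 10]{Khukhro}.

The latter says the following. If $\fg$ is a Lie algebra over $\mathbb{F}_p$ which is nilpotent of class less than $p$, then the Baker--Campbell--Hausdorff formula makes the set $\fg$ into a group. Its subgroups are the subalgebras, its normal subgroups are the ideals, and the group structure is compatible with quotients. Conjugation by $u$ is $\exp(\mathrm{ad}\,u)$, and two elements commute exactly when their bracket is zero.

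Let $p\geq5$ be a prime, and let $\fa=\fa_1\oplus\fa_2\oplus\fa_3\oplus\fa_4$ be a finite graded Lie algebra over $\mathbb{F}_p$, where $\fa_i=0$ for $i>4$. Let $u\mapsto\partial_u$ be a linear map from $\fa$ to $\Der(\fa)$ such that $\partial_u(\fa_j)\subseteq\fa_{i+j}$ for $u\in\fa_i$. Assume that
\begin{equation}\label{eq:post}
[\partial_u,\partial_v]=\partial_{\{u,v\}},\quad\mbox{where }\{u,v\}=\partial_uv-\partial_vu-[u,v],
\end{equation}
for all $u,v\in\fa$. Put $u\triangleright v=\partial_uv-[u,v]$. The operations $\partial$ and $\triangleright$ play the roles of $\lop$ and $*$.

\begin{prop}\label{prop:lazard}
There is a skew brace $A$ on the set $\fa$ with the following properties. In $(a)$--$(c)$, let $B$ be any subalgebra of $\fa$ with $B\triangleright B=0$.
\begin{enumerate}[$(a)$]
\item $B$ is a trivial sub-skew brace of $A$.
\item If $\partial_{\fa}(B)\subseteq B$, then $B$ is a left ideal in $A^{\op}$.
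\item If $\partial_B(\fa)$ lies in an ideal of $\fa$ contained in $B$, then $B$ is a right ideal in $A^{\op}$.
\item If $A$ is meta-trivial, then $(\fa\triangleright\fa)\triangleright(\fa\triangleright\fa)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{eq:post}), the injection $u\mapsto(-u,\partial_u)$ into $\fa\rtimes\Der(\fa)$ carries $\{\,,\}$ to the Lie bracket, so $\{\,,\}$ is a Lie bracket. Let $\fg=\fa\times\fa$ be the semidirect product with bracket
\[ [(v,u),(v',u')]=([v,v']+\partial_uv'-\partial_{u'}v,\ \{u,u'\}).\]
It is graded in degrees $1$ to $4$, so it is a group by the Lazard correspondence. Let $(A,\cdot)$ be the normal subgroup $\fa\times0$. The subalgebras
\[ \fd=\{(0,u):u\in\fa\}\quad\mbox{and}\quad\fh=\{(-u,u):u\in\fa\}\]
are complements to $A$, and they intersect trivially. Write each $d\in\fd$ as $ah$ with $a\in A$ and $h\in\fh$. The map $d\mapsto a$ is injective because $\fd\cap\fh$ is trivial, and hence it is bijective. So for each $a\in A$ there is a unique $h_a\in\fh$ with $d_a=ah_a\in\fd$.

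Define a group operation $\circ$ on $A$ by $d_{a\circ b}=d_ad_b$. Then $a\circ b=ah_abh_a^{-1}$ and $h_{a\circ b}=h_ah_b$. Thus $A$ is a skew brace whose associated group $G$ is $\fg$, with $H_A=\fh$ and $D_A=\fd$.

If $\fb$ is a subalgebra of $\fa$ with $\partial_{\fb}(\fb)\subseteq\fb$, then the same argument inside the subalgebra $\fb\times\fb$ shows that $\fb$ is a sub-skew brace with
\[ D_{\fb}=\{(0,u):u\in\fb\}\quad\mbox{and}\quad H_{\fb}=\{(-u,u):u\in\fb\}.\]
Since $[(-u,u),(v,0)]=(u\triangleright v,0)$, this sub-skew brace is trivial if and only if $\fb\triangleright\fb=0$. This gives (a). Parts (b) and (c) hold because $(0,u)$ acts on $A$ as $\exp(\partial_u)$. For (d), note that $A'$ is normal in $G$, so it is an ideal of $\fg$, and we may take $\fb=A'$. Since $H_A$ centralizes $A/A'$, we have $\fa\triangleright\fa\subseteq A'$, and (d) follows.
\end{proof}

\section{Examples}\label{sec:examples}

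In the first two examples, $p\geq5$ is any prime. Brackets of basis vectors that are not listed, up to antisymmetry, are zero, and so are the values of $\partial$ on basis vectors that are not listed.

\subsection{Two right ideals}\label{sec:RR}

Let $\fa$ have a basis consisting of $b_1,c_1$ in degree $1$, of $b_2,c_2$ in degree $2$, of $b_3,b_4$ in degree $3$, and of $b_5$ in degree $4$. Define
\[ [b_1,c_1]=b_2+c_2,\quad [b_2,b_1]=b_3,\quad [b_2,c_1]=b_4,\quad [b_4,b_1]=[b_3,c_1]=b_5.\]
Because of the grading and since $c_2$ is central, the Jacobi identity needs checking only on $(b_1,c_1,b_2)$, where it reads $0-b_5+b_5=0$. Define
\begin{align*}
\partial_{b_1}&:\ c_1\mapsto b_2,\ \ b_2\mapsto-b_3,\ \ b_4\mapsto-b_5, & \partial_{c_1}&:\ b_1\mapsto-c_2,\\
\partial_{b_2}&:\ b_1\mapsto b_3,\ \ c_2\mapsto b_5, & \partial_{b_4}&:\ b_1\mapsto b_5.
\end{align*}
The maps $\partial_{c_1}$ and $\partial_{b_4}$ have central image and vanish on $[\fa,\fa]$, so they are derivations. For the other two maps, the only instances of the Leibniz rule with a non-zero term are
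\begin{gather*}
\partial_{b_1}[b_1,c_1]=-b_3=[b_1,b_2],\qquad \partial_{b_1}[b_2,c_1]=-b_5=[-b_3,c_1],\\
\partial_{b_2}[b_1,c_1]=b_5=[b_3,c_1].
\end{gather*}
Condition (\ref{eq:post}) needs checking only when the degrees of $u$ and $v$ add up to at most $3$. It holds because
\begin{gather*}
\{b_1,c_1\}=\{c_2,b_1\}=\{c_2,c_1\}=0,\quad\{b_2,b_1\}=b_3,\quad\{b_2,c_1\}=-b_4,\\
[\partial_{b_1},\partial_{c_1}]=[\partial_{b_2},\partial_{b_1}]=0,\quad[\partial_{b_2},\partial_{c_1}]=-\partial_{b_4}.
\end{gather*}

Proposition \ref{prop:lazard} yields a skew brace $A$ of order $p^7$. The operation $\triangleright$ vanishes on each of the complementary subalgebras
\[ B=\langle b_1,b_2,b_3,b_4,b_5\rangle\quad\mbox{and}\quad C=\langle c_1,c_2\rangle,\]
so these are trivial sub-skew braces, and $A=B\cdot C=B\circ C$ by counting. The sets $\partial_B(\fa)$ and $\partial_C(\fa)$ lie in the ideals $\langle b_2,b_3,b_4,b_5\rangle$ and $\langle c_2\rangle$, respectively. Hence $\RB$ and $\RC$ hold. But
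\[ (c_1\triangleright b_1)\triangleright(b_1\triangleright c_1)=b_2\triangleright(-c_2)=-b_5\neq0,\]
so $A$ is not meta-trivial.

\subsection{Two left ideals and one right ideal}\label{sec:LLR}

Let $\fa$ have the following basis. Under each vector we record a multidegree in $\mathbb{Z}^3$, and the degree is the sum of its three entries.
\[\begin{array}{cccccccccc}
b&c_1&c_2&c_3&b_1,z_1&b_2,z_2&z_3&t_1&t_2&t_3\\
100&010&001&011&110&101&111&210&201&211
\end{array}\]
Define
\begin{align*}
[c_1,c_2]&=c_3, & [b,c_1]&=z_1-b_1, & [b,c_2]&=z_2, & [b,c_3]&=z_3,\\
[b_1,c_2]&=-z_3, & [b_2,c_1]&=z_3, & [b_1,z_2]&=-t_3, & [b_2,z_1]&=t_3,\\
[b,z_1]&=t_1, & [b,z_2]&=t_2, & [b,z_3]&=t_3, & [c_1,t_2]&=-t_3.
\end{align*}
The bracket respects multidegrees, which leaves five triples $(u,v,w)$ on which to check that $[[u,v],w]+[[v,w],u]+[[w,u],v]$ vanishes. The sums are
\begin{align*}
(b,c_1,c_2)&:\ z_3-z_3+0, & (b,c_1,b_2)&:\ -t_3+t_3+0,\\
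(b,c_1,z_2)&:\ t_3+0-t_3, & (b,c_2,b_1)&:\ t_3-t_3+0,\\
(b,c_2,z_1)&:\ 0+0+0.
\end{align*}
So $\fa$ is a Lie algebra. Define
\begin{align*}
\partial_{c_1}&:\ b\mapsto b_1,\ \ c_2\mapsto c_3,\ \ t_2\mapsto-t_3,\\
\partial_{c_2}&:\ b\mapsto b_2,\ \ c_1\mapsto-c_3,\ \ t_1\mapsto t_3.
\end{align*}
Again by multidegrees, the only instances of the Leibniz rule with a non-zero term are
\begin{align*}
\partial_{c_1}[b,c_2]&=0=[b_1,c_2]+[b,c_3], & \partial_{c_1}[b,z_2]&=-t_3=[b_1,z_2],\\
\partial_{c_2}[b,c_1]&=0=[b_2,c_1]-[b,c_3], & \partial_{c_2}[b,z_1]&=t_3=[b_2,z_1].
\end{align*}
Both sides of (\ref{eq:post}) are always zero, because $\partial_{c_1}\partial_{c_2}=\partial_{c_2}\partial_{c_1}=0$, and $\partial_u=0$ when $u$ has degree at least $2$.

Proposition \ref{prop:lazard} yields a skew brace $A$ of order $p^{12}$. The operation $\triangleright$ vanishes on each of the complementary subalgebras
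\[ B=\langle b,b_1,b_2,t_1,t_2,t_3\rangle\quad\mbox{and}\quad C=\langle c_1,c_2,c_3,z_1,z_2,z_3\rangle,\]
so these are trivial sub-skew braces with $A=B\cdot C=B\circ C$. Both are invariant under $\partial_{\fa}$, and $\partial_B=0$. Hence $\LB$, $\RB$, and $\LC$ hold. But
\[ (b\triangleright c_1)\triangleright(b\triangleright c_2)=(b_1-z_1)\triangleright(-z_2)=[b_1,z_2]=-t_3\neq0,\]
so $A$ is not meta-trivial. Note that $B$ is abelian here. Thus, in Corollary \ref{cor:main}(d), the hypothesis that $C$ is abelian cannot be replaced by the same hypothesis on $B$.

\subsection{Two left ideals}\label{sec:LL}

Let $S=\mathrm{Alt}(5)$ and $(A,\cdot)=S\times S$, and define
\[ (u,v)\circ(u',v')=(uu',\,uv'u^{-1}v).\]
This is a group operation, namely that of a semidirect product of the opposite group of $S$ by $S$. For $a=(u,v)$, the map $z\mapsto(a\circ z)a^{-1}$ is conjugation by $(u,u)$. It is an automorphism of $(A,\cdot)$, so $A$ is a skew brace. The subgroups
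\[ B=S\times1\quad\mbox{and}\quad C=\{(u,u):u\in S\}\]
are trivial sub-skew braces with $A=B\cdot C$ and $B\cap C=1$. Both are invariant under conjugation by $(u,u)$, so $\LB$ and $\LC$ hold. The sub-skew brace $1\times S$ is almost trivial on a perfect group, so it equals its own derived ideal. Hence $A$ has derived length $\infty$.

\subsection{One left ideal and one right ideal}\label{sec:LR}

Let $(A,\cdot)=BC$ be a finite group with $B\cap C=1$ and $C$ commutative. The formula
\[ (bc)\circ z=bzc\qquad(b\in B,\ c\in C,\ z\in A)\]
defines the skew brace attached to this exact factorization in \cite{SV}. Both $B$ and $C$ are trivial sub-skew braces, and
\[ \lop_{bc}(z)=bzb^{-1},\qquad\lambda_{bc}(z)=c^{-1}zc.\]
Hence $\LB$ and $\RC$ hold, and $A'=[C,A]$. Taking $A=\mathrm{Alt}(5)$, $B=\mathrm{Alt}(4)$, and $C$ of order $5$, we get $A'=A$, so the derived length is $\infty$.

\begin{remark}
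If we take instead $A=\mathrm{Sym}(5)$, $B=\mathrm{Alt}(5)$, and $C$ generated by a transposition, then $\RB$ also holds, and $A'=B$ is not abelian. So part (c) of Corollary \ref{cor:main}, unlike part (b), does need $\LC$.
\end{remark}

\subsection{An infinite example}\label{sec:infinite}

We now justify the last assertion of Remark \ref{rem:product}.

\begin{prop}\label{prop:infinite}
There is a skew brace $A=B\cdot C$ of derived length $\infty$ in which $B$ and $C$ are trivial sub-skew braces satisfying $\RB$ and $\RC$.
\end{prop}

Let $I=t\mathbb{F}_2[t]$, and regard $V=I\times I$ as a vector space over $\mathbb{F}_2$. For $r\in I$, define affine bijections of $V$ by
\[ \beta_r(x,y)=(x+r(1+y),\,y)\quad\mbox{and}\quad\gamma_r(x,y)=(x,\,y+r(1+x)).\]
They give an action on $V$ of the free product $\Phi$ of two copies of $(I,+)$.

\begin{lem}\label{lem:generic}
The group $\Phi$ acts freely on $V$. For each finite set $F\subseteq V$, there exists $v\in V$ such that the points of $v+F$ lie in pairwise distinct orbits, none of which meets $F$.
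\end{lem}
\begin{proof}
For $r\neq0$, neither $\beta_r$ nor $\gamma_r$ has a fixed point. Suppose that a cyclically reduced word of length at least $2$ has one. Following the values of $1+x$ and $1+y$ as its letters are applied, we obtain a periodic sequence of non-zero polynomials $u_i$ with $u_{i+1}=u_{i-1}+r_iu_i$ and $0\neq r_i\in I$. This is impossible at an index where $\deg u_i$ is maximal. Hence the action is free.

The polynomial $\gcd(1+x,1+y)$ is constant on each orbit. For $f\in F$, choose distinct irreducible polynomials $\pi_f\neq t$ whose degrees exceed those of all coordinates of points of $F$. By the Chinese remainder theorem, there is $v\in V$ with $v+f\equiv(1,1)$ modulo $\pi_f$ for every $f\in F$. Then $\pi_f$ divides the invariant of $v+f$. By the choice of degrees, it divides neither the invariant of $v+f'$ for $f'\in F\setminus\{f\}$, nor that of any point of $F$.
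\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
We enlarge $\Phi$ to a regular group of affine maps by a back-and-forth argument. At each stage we have finitely many affine bijections $g_i$ between non-empty finite affine subspaces of $V$, starting with none. Consider the multigraph whose vertices are the $\Phi$-orbits, with an edge from $\Phi z$ to $\Phi g_i(z)$ for every $i$ and every $z$ in the domain of $g_i$. We require it to be a forest. Each of the following moves preserves this requirement.
\begin{enumerate}[(i)]
\item Suppose that $w$ is outside the domain $Z$ of $g_i$, and choose $e$ with $w\in e+Z$. Let $F$ be the union of $e+Z$ with all current domains and ranges, and take $v$ as in Lemma \ref{lem:generic}. Extend $g_i$ to the affine subspace $Z\cup(e+Z)$ by $g_i(e+z)=v+g_i(z)$. The extension is affine and injective. The new edges start at orbits that meet $F$, and they end at distinct, previously isolated orbits that do not.
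\item Apply (i) to $g_i^{-1}$, in order to add a given point to the range of $g_i$.
\item If $\Phi w$ is not connected to $\Phi0$, add a new map $\{0\}\to\{w\}$.
\end{enumerate}
Since $V$ is countable, we can schedule these moves so that in the limit every $g_i$ is an affine bijection of $V$ and the graph is a tree.

Let $\Psi$ be the free product of $\Phi$ with the free group on the $g_i$. It acts transitively on $V$ because the graph is connected. If a reduced word involving some $g_i$ fixed a point, it would trace a closed walk of positive length in the tree, and this walk would have to backtrack. This would give a subword $g_i^{\mp1}\phi g_i^{\pm1}$ in which $\phi\in\Phi$ has a fixed point. Then $\phi=1$ by Lemma \ref{lem:generic}, contrary to the word being reduced. So $\Psi$ acts regularly.

For $a\in V$, let $\sigma_a\in\Psi$ be the element with $\sigma_a(0)=a$, and put $a\circ z=\sigma_a(z)$. Since each $\sigma_a$ is affine, $A=(V,+,\circ)$ is a skew brace, and $A=A^{\op}$. We have $\sigma_{(r,0)}=\beta_r$ and $\sigma_{(0,r)}=\gamma_r$, so
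\[ (r,0)*(x,y)=(ry,0)\quad\mbox{and}\quad(0,r)*(x,y)=(0,rx).\]
Hence $B=I\times0$ and $C=0\times I$ are trivial sub-skew braces and right ideals, with $A=B+C$. By induction, the same formulas show that after $n$ steps the derived series still contains $I^{2^n}\times I^{2^n}$, which is non-zero.
\end{proof}

\section{Proof of Theorem \ref{thm:table}}

The value $d(\Sigma)$ is unchanged when $B$ and $C$ are interchanged, and an example for $\Sigma$ is also an example for every subset of $\Sigma$.

If $\Sigma$ contains $\{\LB,\RB,\RC\}$, then $d(\Sigma)\leq2$ by Corollary \ref{cor:main}(b). The almost trivial skew brace on $\mathrm{Sym}(3)$, with factors of orders $2$ and $3$, satisfies all four conditions and has derived length $2$.

If $\Sigma$ is contained in $\{\LB,\LC\}$ or $\{\LB,\RC\}$, then $d(\Sigma)=\infty$ by Section \ref{sec:LL} or Section \ref{sec:LR}, respectively.

Up to symmetry, the remaining sets are
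\[ \{\LB,\RB\},\qquad\{\LB,\RB,\LC\},\qquad\{\RB,\RC\}.\]
For the first two, Theorem \ref{thm:main} gives $d(\Sigma)\leq3$, and Section \ref{sec:LLR} gives equality. For the third, Theorem \ref{thm:right} gives $d(\Sigma)\leq3$, and Section \ref{sec:RR} gives equality. All of the examples used here are finite and have $B\cap C=1$. \qed

\end{document}
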